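\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\gap}{gap}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Books of $I$-bundles and the minimal rational genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Turaev's function $\Theta$ assigns to a torsion class in the first homology of a $3$-manifold twice the infimum of the rational genera of the knots representing it. Turaev asked whether this infimum is always attained, and whether it is always rational. We give a negative answer to both questions. Namely, we construct a compact oriented irreducible $3$-manifold with nonempty boundary on which $\Theta$ takes a cubic irrational value. The manifold is a book of $I$-bundles that encodes finitely many Arnoux--Rauzy interval exchanges. We also observe that both questions have a positive answer for Turaev's companion function $\theta$ on second homology with $\Q/\Z$ coefficients.
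\end{abstract}

\maketitle

\section{Introduction}

Does every torsion class in the first homology of a $3$-manifold contain a knot of least genus? If not, is the infimum of the genera at least a rational number? A knot $K$ in a nonzero class has no Seifert surface, so the relevant notion is the \emph{rational genus} $\|K\|$ of Calegari and Gordon \cite{CG}. This is the infimum of $\chi_-(F)/2N$ over the surfaces $F$ in the exterior of $K$ whose boundary runs $N\ge1$ times along $K$. For a fixed knot, it is governed by the Thurston norm.

\begin{theorem}[\cite{Thu}]\label{thm: thurston}
Let $X$ be a compact oriented $3$-manifold and let $T$ be a union of components of $\partial X$. The least value of $\chi_-$ on an embedded representative of a class in $H_2(X,T)$ extends to a seminorm on $H_2(X,T;\R)$. This seminorm is the maximum of finitely many integral linear forms.
\end{theorem}

Thus $\|K\|$ is the minimum of a rational polyhedral seminorm on a rational affine subspace, and so it is rational. Letting the knot vary, Turaev \cite{Tur} defined for every orientable $3$-manifold $M$ a function
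$$\Theta\colon \operatorname{Tors}H_1(M)\to\R_{\ge0},\qquad \Theta(u)=\inf_{[K]=u}2\|K\|,$$
together with a refinement $\theta$ on $H_2(M;\Q/\Z)$ (see Section \ref{sec: turaev}). He bounded both functions from below by means of abelian torsions. He then asked whether the infima defining them are always realised, and whether their values are always rational.

Later work has concentrated on closed manifolds. Calegari and Gordon \cite{CG} described the knots of very small rational genus, and Hobkirk \cite{Hob} has recently used Turaev's folded surfaces to study a $\Z_p$-Thurston norm. Ni and Wu identified a large family of minimisers, which covers every class in every lens space.

\begin{theorem}[\cite{NW}]
A Floer simple knot in an L-space minimises the rational genus in its homology class.
\end{theorem}

In the present article, we answer Turaev's questions. For $\theta$ the answer is positive, and the argument is short.

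\begin{proposition}\label{prop: theta}
Let $M$ be a compact oriented $3$-manifold and let $\xi\in H_2(M;\Q/\Z)$ have order $n$. Then the infimum defining $\theta(\xi)$ is attained and lies in $\frac1n\Z$.
\end{proposition}

This also settles both questions for $\Theta$ when $H_2(M;\Q)=0$. In general, however, $\Theta(u)$ is the infimum of $\theta$ over infinitely many classes of unbounded order. Our main result shows that rationality can be lost in the limit. Let $\beta=1.839\ldots$ be the real root of $t^3-t^2-t-1$.

\begin{theorem}\label{thm: main}
There are a compact connected oriented irreducible $3$-manifold $M$, with $H_2(M;\Q)\cong\Q^2$, and a torsion class $u\in H_1(M)$ such that $\Theta(u)\in\Q(\beta)\setminus\Q$.
\end{theorem}

Since every single knot has rational $\|K\|$, we deduce:

\begin{corollary}
The class $u$ of Theorem \ref{thm: main} contains no knot of least rational genus.
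\end{corollary}

Our manifold has nonempty boundary. We do not decide the two questions for $\Theta$ within the class of closed manifolds with positive first Betti number.

Here is the idea of the proof. The class $u$ is represented by a two-component link, whose efficient spanning surfaces depend on a point $x$ of a plane. To obtain a knot, we must join the two components by a band. The band is cheap if it can follow a thick stack of parallel sheets of the surface. We design $M$ so that the stack moves according to certain interval exchanges depending on $x$. At one irrational point $x_*$, these interval exchanges are minimal, and almost the whole stack reaches the other component. At any nearby point, the stack is trapped in a periodic orbit, and escaping costs a definite multiple of $|x-x_*|^{2/3}$. This outweighs every linear saving, so the infimum is approached at $x_*$.

The main work is to show that \emph{every} knot in the class $u$, and not only a band sum, pays this cost. One step adapts the ordering argument of Duncan and Howie \cite{DH}; see \cite{LW,CH} for later forms of that argument.

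\bigskip

\noindent\textbf{Structure of the paper.} Section \ref{sec: turaev} recalls Turaev's definitions and proves Proposition \ref{prop: theta}. Section \ref{sec: iet} contains the dynamical input. In Section \ref{sec: books}, we introduce our manifolds and construct knots of small genus in them. The matching lower bound is established in Section \ref{sec: lower}. Finally, we prove Theorem \ref{thm: main} in Section \ref{sec: irrational}.

\vspace{8pt}

\noindent\textbf{Notation.} Homology has integer coefficients unless stated otherwise. For a compact surface $F$, the number $\chi_-(F)$ is the sum of $\max(0,-\chi)$ over its components. A tubular neighbourhood of a knot $K$ is denoted by $\nu(K)$. The distance from a real number $t$ to $\Z$ is denoted by $\langle t\rangle$.

\section{Turaev's functions}\label{sec: turaev}

\begin{definition}[Rational Seifert surface]
Let $K$ be an oriented knot in the interior of $M$, with exterior $X$. A \emph{rational Seifert surface with $N$ sheets}, where $N\ge1$, is a properly embedded compact oriented surface $F\subset X$ whose boundary consists of coherently oriented parallel curves on $\partial\nu(K)$ with total class $N[K]\in H_1(\nu(K))$.
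\end{definition}

After extending $F$ radially to $K$, we obtain a $2$-chain with boundary $NK$. Hence $F/N$ represents a class in $H_2(M;\Q/\Z)$, whose image under the Bockstein homomorphism is $[K]$.

\begin{definition}[The functions $\theta$ and $\Theta$]
For $\xi\in H_2(M;\Q/\Z)$, let $\theta(\xi)$ be the infimum of $\chi_-(F)/N$ over all $K$ and $F$ such that $F/N$ represents $\xi$. For a torsion class $u\in H_1(M)$, let $\Theta(u)$ be the same infimum over all $K$ and $F$ such that $[K]=u$.
\end{definition}

Turaev phrases these definitions in terms of folded surfaces with singular circle $K$, whose sheets may induce both orientations on $K$. The infima are the same, since adjacent opposite sheets can be joined and pushed off $K$.

\begin{proof}[Proof of Proposition \ref{prop: theta}]
Suppose that $F/N$ represents $\xi$. The class $n[F]/N\in H_2(M,K;\Q)$ vanishes with $\Q/\Z$ coefficients, so it comes from an integral class $w\in H_2(M,K)\cong H_2(X,\partial\nu(K))$. By Theorem \ref{thm: thurston}, the class $w$ has an embedded representative $F'$ with $\chi_-(F')\le n\chi_-(F)/N$. After capping off inessential boundary curves and joining adjacent opposite ones, $F'$ is a rational Seifert surface with $n$ sheets. The map $H_2(M;\Q/\Z)\to H_2(M,K;\Q/\Z)$ is injective, so $F'/n$ represents $\xi$. Therefore $\theta(\xi)$ is an infimum of nonnegative elements of $\frac1n\Z$.
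\end{proof}

\section{Arnoux--Rauzy interval exchanges}\label{sec: iet}

The results of this section that we need later are Theorem \ref{thm: minimal}, Remark \ref{rem: seven} and Proposition \ref{prop: gaps}.

\begin{definition}[Arnoux--Rauzy map and gap]
Let $x=(a,b,c)$ have positive entries, and put $\sigma=a+b+c$. Divide the circle $\R/2\sigma\Z$, starting from $0$, into consecutive half-open arcs of lengths $2a,2b,2c$. Their endpoints and midpoints are the six \emph{marked points}. Let $E$ be the involution that swaps the two halves of each arc by translations, let $R$ be the rotation by $\sigma$, and put $T_x=R\circ E$.

Let $\gap(x,t)$ be the distance from the marked points to the orbit of $t$ under the group generated by $E$ and $R$. We set
$$\mu(x)=\tfrac12(a+b-c),\qquad \gap(x)=\gap(x,\mu(x)).$$
\end{definition}

Notice that $\gap(sx)=s\gap(x)$ for $s>0$. Put $v=(\beta^2,\beta,1)$. Up to scale, $T_v$ is the map of Arnoux and Yoccoz.

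\begin{theorem}[\cite{AY,AR}; see also {\cite[Proposition 3.1]{DHS}}]\label{thm: minimal}
The map $T_v$ is minimal: every forward orbit is dense.
\end{theorem}

\begin{remark}\label{rem: seven}
Let $x$ be close to a positive multiple of $v$, and regard $T_x$ as a bijection of $[0,2\sigma)$. The marked points and the point $b+c=ER(0)$ cut this interval into seven subintervals $I_1,\dots,I_7$, on each of which $T_x$ is a translation. The endpoints of the $I_i$ and of the $T_x(I_i)$ are fixed integral linear forms in $x$. Each of them is the image of a marked point under $\mathrm{id}$, $R$ or $ER$. Hence the orbit of $\mu(x)$ stays at distance at least $\gap(x)$ from all of them.
\end{remark}

\subsection{Renormalisation}

Let $\Phi(a,b,c)=(a+b+c,a,b)$, so that $\Phi v=\beta v$. The next lemma is the induction of Arnoux and Rauzy \cite{AR}, with one orbit followed through it.

\begin{lemma}\label{lemma: induction}
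Suppose that $a>b+c$, and let $x'=\Phi^{-1}x=(b,c,a-b-c)$. If $0\le t<2a$ and $t'\equiv t+b+c \pmod a$, then $\gap(x,t)\ge\gap(x',t')$.
\end{lemma}

\begin{proof}
Put $s=b+c$, and let $E',R'$ be the involutions associated with $x'$. The circle of $x'$ has length $2a$. Identify it with $[0,2a)$ by adding $a-s$ modulo $2a$. Then $t$ corresponds to $t'$ or to $R't'$, so it lies in the orbit $O'$ of $t'$. The three arcs of $x'$ become
$$[a-s,a-s+2b),\qquad [a-s+2b,a+s),\qquad [a+s,2a)\cup[0,a-s).$$
The first two are the images under $R$ of the last two arcs of $x$. We have $R'=E$ on $[0,2a)$. Moreover, $E'=RER$ on $[a-s,a+s)$, and $E'=R$ on the third arc.

It follows that $O'\cup R(O'\cap[a-s,a+s))$ is invariant under $E$ and $R$. The marked points of $x'$ include $0\equiv2a$ and the images under $R$ of the marked points of $x$ in $[2a,2\sigma]$. Since $O'$ is invariant under $R'$, it is as far from $a$ as it is from $0$. Thus the invariant set above is at distance at least $\gap(x',t')$ from the marked points of $x$.
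\end{proof}

\begin{lemma}\label{lemma: period eight}
For every $x$ close enough to $(1,1,1)$ and every $k\ge0$, we have $\gap(\Phi^{8k}x)\ge\frac14$.
\end{lemma}

\begin{proof}
For $k=0$, apply $E$ and $R$ alternately to $t=\mu(x)$. We obtain the closed orbit
$$t,\quad t+a,\quad t+2a+b+c,\quad t+2a+b+2c,\quad t+a+c,\quad t+a+b+c.$$
These points are close to odd multiples of $\frac12$, while the marked points are close to integers.

Now consider the following linear forms, with indices modulo $8$:
\begin{align*}
\mu_0&=\tfrac12(a+b-c), & \mu_1&=a-\tfrac c2, & \mu_2&=a+\tfrac b2, & \mu_3&=\tfrac a2-c,\\
\mu_4&=\tfrac12(a-b-c), & \mu_5&=a+b+\tfrac c2, & \mu_6&=a+\tfrac b2-c, & \mu_7&=\tfrac32a.
\end{align*}
Direct substitution gives $\mu_i(a,b,c)+b+c\equiv\mu_{i+1}(b,c,a-b-c)\pmod a$ for every $i$. At the point $\Phi^nx$, with $n\ge1$, we have $a>b+c$, and hence $0\le\mu_i<2a$ for $i\ne3$. The same holds for $i=3$ when $n\ge2$, since then $b>c$. We can therefore apply Lemma \ref{lemma: induction} $8k$ times, starting from $\mu_0$ at $\Phi^{8k}x$; the form $\mu_3$ only occurs when $n\equiv5\pmod 8$. This gives $\gap(\Phi^{8k}x)\ge\gap(x)$.
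\end{proof}

\subsection{Isolating the Arnoux--Yoccoz parameter}

\begin{proposition}\label{prop: gaps}
There are matrices $B_1,\dots,B_m$ with even integer entries, each having $v$ as an eigenvector with positive eigenvalue, and a constant $C>0$ such that
$$\max_j\ \gap(B_jx)\ge C|x-v|^{2/3}$$
for every $x=(a,b,1)$ close enough to $v$.
\end{proposition}

\begin{proof}
The eigenvalues of $\Phi$ are $\beta$ and a non-real pair $\gamma,\bar\gamma$, with $|\gamma|=\beta^{-1/2}$. Choose linear coordinates $(r,w)\in\R\times\C$ in which $v=(1,0)$ and $\Phi(r,w)=(\beta r,\gamma w)$. The coordinate $r$ is positive on positive vectors, by the Perron--Frobenius theorem. Where $r>0$, put $z=w/r$. The map $\Phi^8$ multiplies $z$ by $\kappa=(\gamma/\beta)^8$, and $|\kappa|^{2/3}=\beta^{-8}$. By Lemma \ref{lemma: period eight} and homogeneity, there are a nonempty open set $\Omega\subset\C$ and $C_1>0$ such that
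\begin{equation}\label{eq: holes}
\gap(x)\ge C_1\,r(x)\,|\kappa|^{2k/3}\qquad\text{whenever } r(x)>0,\ z(x)\in\kappa^k\Omega \text{ and } k\ge0.
\end{equation}

If $p$ is a rational polynomial with $p(\beta)>0$, then $p(\Phi)$ multiplies $z$ by $\zeta_p=p(\gamma)/p(\beta)$. These numbers are dense in $\C$. By compactness, finitely many of the sets $\zeta_p^{-1}\Omega$ cover the annulus $\{|\kappa|\le|z|\le1\}$. Let $B_1,\dots,B_m$ be positive multiples of the corresponding matrices $p(\Phi)$ with even integer entries.

For $x=(a,b,1)\ne v$ close to $v$, the number $|z(x)|$ is comparable to $|x-v|$. Choose $k\ge0$ such that $\kappa^{-k}z(x)$ lies in the annulus. Then $|\kappa|^k\ge|z(x)|$, and $z(B_jx)\in\kappa^k\Omega$ for some $j$. Inequality \eqref{eq: holes} concludes the proof.
\end{proof}

\section{Books of $I$-bundles}\label{sec: books}

We use a special kind of the books of $I$-bundles of Culler and Shalen \cite{CS}. After describing their homology and fundamental group, we construct knots in them in Lemma \ref{lemma: band}.

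\subsection{Books and weights}

\begin{definition}[Book]
A \emph{book} is a connected oriented $3$-manifold $M$ glued from finitely many \emph{blocks} of three kinds.
\begin{itemize}
\item Products $P\times[0,1]$, where the \emph{page} $P$ is a compact connected oriented surface with boundary and $\chi(P)<0$. The components of $\partial P\times[0,1]$ are the \emph{walls}. Each wall is attached to exactly one block of the next two kinds.
\item \emph{Bindings} $S^1\times[0,1]\times[0,1]$. A nonempty list of walls is attached to the left side, from bottom to top, along disjoint annuli $S^1\times\{0\}\times J$. Another is attached likewise to the right side. The attachments preserve the vertical direction. The oriented boundary of a page runs along $S^1$ positively on the left and negatively on the right.
\item Two solid tori $V_0,V_1$, called \emph{cones}, with oriented cores $k_0,k_1$. A single wall is attached to $V_i$, so that the corresponding boundary circle of its page represents $3k_i$.
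\end{itemize}
We put $u=[k_0]+[k_1]\in H_1(M)$.
\end{definition}

\begin{definition}[Weight system]
A \emph{weight system} $d$ assigns a real number $d_P$ to each page, so that the two lists of each binding have the same total weight and the pages attached to the cones have weight $\frac13$. We set
$$\ell(d)=\sum_P\langle d_P\rangle\,|\chi(P)|.$$
\end{definition}

A book deformation retracts onto the $2$-complex obtained by attaching the pages to the cores of the solid tori. In this complex, weight systems are the real $2$-chains with boundary $k_0+k_1$. If one exists, then $u$ is torsion and the weight systems form an affine space over $H_2(M;\R)$. By the Bockstein exact sequence, every class in $H_2(M;\Q/\Z)$ that maps to $u$ is then represented by a rational weight system.

The walls are incompressible, so $M$ is irreducible and aspherical. The group $G=\pi_1(M)$ acts on the tree dual to the walls of the universal cover $\widetilde M$. Since the boundary subgroups of a page form a malnormal family, we have:
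\begin{equation}\label{eq: malnormal}
\text{no nontrivial element of $G$ preserves two distinct walls of a page block of $\widetilde M$.}
\end{equation}

\begin{lemma}\label{lemma: order}
If $H$ is a maximal cyclic subgroup of $G$, then $G/H$ has a $G$-invariant total order.
\end{lemma}

\begin{proof}
By the relative Burns--Hale criterion of \cite{ADS}, it is enough to show that every finitely generated subgroup $G'\supsetneq H$ has a homomorphism onto $\Z$ that kills $H$. So it suffices to prove that $b_1(G')\ge2$.

In the tree, vertex stabilisers are free, and segments with three edges have trivial pointwise stabiliser by \eqref{eq: malnormal}. Hence $G$ contains no $\Z^2$. By the compact core theorem \cite{Sco}, $G'$ is the fundamental group of a compact oriented irreducible $3$-manifold with nonempty boundary. If $b_1(G')\le1$, this boundary is a single torus. It is compressible, so the manifold is a solid torus and $G'$ is cyclic. This contradicts the maximality of $H$.
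\end{proof}

\subsection{Mazes and band sums}

\begin{definition}[Maze]
A \emph{maze} is a book whose pages are divided into \emph{wide} and \emph{thin} ones, with the following properties. The pages attached to the cones are wide. Each binding either contains at most one wall of a wide page, or has both lists of the form (thin, wide, thin). Bindings of the second type are called \emph{passages}.

Let $Y$ be the graph with a vertex for each wide page and an edge for each passage. A walk in $Y$ is \emph{complete} if it starts at the page attached to $V_0$ and ends at the page attached to $V_1$. By gluing the wide pages to each other at the passages, we obtain an oriented surface. A complete walk is \emph{realisable} if it is the itinerary of a simple arc in this surface that joins the two boundary circles attached to the cones.
\end{definition}

\begin{definition}[Slacks, shifts and heights]
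Fix a weight system $d$ on a maze. The \emph{slack} of a wide page $P$ is $\lambda_P=d_P-\frac13$. The \emph{shift} of a passage, crossed from left to right, is the weight of its lowest left page minus the weight of its lowest right page. In the other direction the shift has the opposite sign. Given a walk $P_0,\dots,P_n$ in $Y$, its \emph{height} $t_i$ is the sum of the first $i$ shifts. The position $i$ is \emph{admissible} if $0\le t_i\le\lambda_{P_i}$.
\end{definition}

\begin{lemma}\label{lemma: band}
Let $d$ be a rational weight system on a maze, with values in $(0,\frac12)$, and let $0<\eta<\frac16$. Suppose that some realisable walk satisfies $-\eta\le t_i\le\lambda_{P_i}+\eta$ for all $i$. Then
$$\Theta(u)\le\ell(d)+\tfrac13+4\eta.$$
\end{lemma}

\begin{proof}
Choose $N$ such that $Nd$ is integral. Take $Nd_P$ parallel copies of each page $P$, labelled from the bottom by $\frac1N,\frac2N,\dots,d_P$. Join the copies in order by annuli across the bindings, and extend them by parallel annuli to $\partial\nu(k_i)$ in the cones. We obtain a surface $F_d$ with $N$ coherent sheets at each $k_i$, and with $-\chi(F_d)=N\ell(d)$.

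Across a passage of shift $\tau$, the copy labelled $y$ of one wide page continues to the copy labelled $y+\tau$ of the other, if the latter exists. So the copies of $P_0$ with labels in $(\eta,\frac13-\eta]$ can be followed along the whole walk. Their number is $n\ge(\frac13-2\eta)N-1$. Since the walk is realised by a simple arc, there is an embedded vertical rectangle running from $\partial\nu(k_0)$ to $\partial\nu(k_1)$ that meets $F_d$ in $n$ parallel, coherently cooriented arcs.

Near this rectangle, we can picture $k_0$ and $k_1$ as two lines in a horizontal plane. The $n$ sheets are a stack of copies of the region between the lines. The other $N-n$ sheets at each $k_i$ are a stack of copies of the region beyond $k_i$, with the opposite coorientation. Perform a band move on the two lines within the plane, and let the stacks follow the regions. This gives a knot in the class $u$ and a rational Seifert surface $F$ with $N$ sheets. We have cut $F_d$ along $n$ arcs and added $N-n$ bands, so
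$$-\chi(F)=N\ell(d)+N-2n.$$
No component of $F$ is a sphere. None is a disc either, since $G$ is torsion-free and $u\neq0$; indeed, $u$ restricts to a generator of $H_1(V_0,\text{wall})\cong\Z/3$. The lemma follows by letting $N\to\infty$.
\end{proof}

\section{A lower bound for the rational genus}\label{sec: lower}

We now show that a failure of admissibility has a definite cost for every knot in the class $u$.

\begin{definition}[Barrier]
A weight system on a maze is \emph{small} if $|d_P|<\frac1{100}$ for thin pages and $0\le\lambda_P<\frac1{100}$ for wide pages. Let $0<\delta<\frac1{100}$. A \emph{$\delta$-barrier} is a pair $(S,S')$ of distinct wide pages of slack zero such that:
\begin{itemize}
\item[(i)] every complete walk visits $S'$, and visits $S$ before its first visit to $S'$;
\item[(ii)] every walk from $S$ to $S'$ that visits neither in between has a non-admissible position, and at the first such position $p$ the height is at distance at least $\delta$ from $[0,\lambda_{P_p}]$.
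\end{itemize}
\end{definition}

\begin{proposition}\label{prop: lower}
Let $K$ be a knot representing $u$ in a maze $M$, and let $F$ be a rational Seifert surface for $K$ with $N$ sheets. Let $d$ be a rational weight system that represents the same class as $F/N$ in $H_2(M;\Q/\Z)$, and put
$$\varepsilon=\frac{\chi_-(F)}N-\ell(d)-\frac13.$$
Then $\varepsilon\ge0$. If $d$ is small and has a $\delta$-barrier, then $\varepsilon\ge\delta/31$.
\end{proposition}

The proof occupies the rest of the section. Discarding spheres and taking parallel copies of $F$ change neither $\varepsilon$ nor the class of $F/N$. We therefore assume that $F$ has no sphere components, that $N$ is divisible by $6$, and that $Nd$ is integral. We may also take $N$ as large as we wish.

\subsection{A closed surface in a cyclic cover}

Regard $F$ as extended to $K$. It is then a cycle modulo $N$. Since $M$ has the homotopy type of a $2$-complex, $H_2(M;\Z/N)$ injects into $H_2(M;\Q/\Z)$. So $F$ is homologous to $Nd$ modulo $N$, and its intersection number with a loop, or with an arc ending on $\partial M$, can be read from $d$.

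Intersection with $F/N$ gives a homomorphism $G\to\frac1N\Z/\Z$. Let $\widehat M\to M$ be the associated $N$-fold cover, which may be disconnected, and let $\widehat K$ be the preimage of $K$. The complement of the preimage of $F$ carries a locally constant \emph{phase} with values in $\frac1N\Z/\Z$. The phase is bijective on each fibre, and it increases by $\frac1N$ when we cross a sheet positively.

Let $\Sigma$ be the frontier of the region where the phase lies in $[0,\frac12)$. It consists of two copies of $F$ glued along $\widehat K$. Thus $\Sigma$ is a closed orientable surface, $\widehat K$ is null-homologous in $\Sigma$, and
\begin{equation}\label{eq: sigma}
-\chi(\Sigma)=-2\chi(F)\le2N\left(\ell(d)+\tfrac13+\varepsilon\right).
\end{equation}

Every loop in a page block can be pushed into $\partial M$, so each page $P$ has $N$ lifts. Define the \emph{level} $y$ of a lift to be minus the phase on its bottom face. The phase on its top face is $d_P-y$. Call the lift \emph{odd} if exactly one of these two phases lies in $[0,\frac12)$, and \emph{even} otherwise. We record three consequences of the definitions.
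\begin{itemize}
\item The surface $\Sigma$ has odd degree over the odd lifts, and $P$ has exactly $2N\langle d_P\rangle$ odd lifts.
\item If $0<d_P<\frac12$, a lift is odd if and only if $y\in(0,d_P]+\frac12\Z$.
\item Crossing a lifted passage from one wide page to the other adds the shift to the level.
\end{itemize}

A longitude of a cone crosses the wall algebraically a number of times prime to $3$, so it has intersection number $\pm\frac13$ with $F/N$. Hence the preimage of each cone has $N/3$ components, and each component has three walls.

\subsection{Cutting the surface into pieces}

The class $u$ restricts to a generator of $H_1(V_i,\text{wall})\cong\Z/3$ for $i=0,1$. So every loop homotopic to $K$ meets both cones, and $K$ acts hyperbolically on the tree. Write it as $h^r$, where $r\geq1$ and $h$ generates a maximal cyclic subgroup $H$. Represent $h$ by a loop that crosses the walls as few times as possible. The elevations of this loop to $\widetilde M$ will be called \emph{lines}. They are indexed by $G/H$, and each line meets each wall of $\widetilde M$ at most once. We order the lines by Lemma \ref{lemma: order}.

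Homotope $K$ to the $r$-fold traversal of this loop. Lift the homotopy to $\widehat K$ and extend it over $\Sigma$, obtaining a map $f\colon\Sigma\to\widehat M$. Keeping $f$ fixed on $\widehat K$, make it transverse to the walls with as few preimage circles as possible. These circles cut $\Sigma$ into \emph{pieces}, and they cut $\widehat K$ into \emph{strands}.

No strand is homotopic into a wall relative to its endpoints. So a disc piece would miss $\widehat K$, and it could be removed by a homotopy because the walls are $\pi_1$-injective and the blocks are aspherical. Also, $\Sigma$ has no sphere components, since the components of $\widehat K$ are essential. Therefore every piece has $\chi\le0$. We call a piece \emph{negative} if $\chi<0$. In an annular piece, every strand joins the two boundary circles. As $\widehat K$ is null-homologous in $\Sigma$, equally many strands do so in each direction.

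Each arc of the homotoped knot in a cone represents $\pm1\in\Z/3$. If there are $n_\pm$ arcs of each sign, then $n_+-n_-\equiv1\pmod3$. Between two walls of a lifted cone, there are $n_+$ strands in one direction and $n_-\neq n_+$ in the other. Hence there is a negative piece over each of the $2N/3$ lifted cones.

Over each odd lifted page, choose one piece of odd degree and call it \emph{main}. Let $Q$ be a main piece over a lift of $P$, and let $n(Q)$ be the number of its boundary circles with null-homotopic image. Capping off these circles in the walls gives a surface with a proper map of nonzero degree to $P$. Its Euler characteristic is at most $\chi(P)$, so
$$-\chi(Q)\ge|\chi(P)|+n(Q).$$
Call a negative piece \emph{extra} if it is not main and does not lie over a cone. By adding up Euler characteristics and using \eqref{eq: sigma}, we get
\begin{equation}\label{eq: excess}
\sum_{Q\text{ main}}n(Q)+\sum_{Q\text{ extra}}|\chi(Q)|\le2N\varepsilon.
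\end{equation}
This proves that $\varepsilon\ge0$. It also shows that there are at most $2N\varepsilon$ extra pieces. A negative piece $Q$ has at most $3|\chi(Q)|$ boundary circles, so the main and extra pieces have at most $6N\varepsilon$ null-homotopic boundary circles in total.

\subsection{Choosing a crossing}

Let $M_0$ be the union of the page blocks and bindings, and let $\Sigma_0$ be the union of the pieces over $M_0$. A \emph{crossing} is a subarc of the homotoped knot, or of the loop $h$, that lies in $M_0$ and joins the two cones. A crossing of the knot has $N$ lifts to $\widehat K$. Call such a lift \emph{idle} if the component of $\Sigma_0$ containing it is an annulus, and \emph{active} otherwise.

The next lemma is where we use the method of Duncan and Howie \cite{DH}.

\begin{lemma}\label{lemma: active}
Some crossing $g$ of the knot has at least $(\frac23-3\varepsilon)N$ active lifts.
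\end{lemma}

\begin{proof}
Fix the pair of walls of $\widetilde M$ at the ends of a lift of some crossing. By \eqref{eq: malnormal}, this pair has trivial stabiliser. So distinct lines through both walls pass between them along lifts of distinct crossings of $h$. In particular, there are finitely many such lines. Let $g$ be the crossing used by the highest one, and $g'$ the crossing used by the lowest one. By invariance of the order, a line that runs along a lift of $g$ is the highest line through the two end walls of that lift. Likewise, a line that runs along a lift of $g'$ is the lowest.

Regard $g$ as a crossing of the knot by choosing one of its $r$ copies. Let $\alpha$ be the number of its idle lifts, which we may assume positive. These lifts start on distinct lifted walls, so they lie in $\alpha$ distinct annular components of $\Sigma_0$. Each of these annuli has null-homotopic image by \eqref{eq: malnormal}. Each also contains arcs of $\widehat K$ in both directions, so $g\ne g'$. In each annulus choose a core that meets every arc of $\widehat K$ in it once.

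Compress $\Sigma$ along the $\alpha$ cores, and let $s$ be the number of spheres that result. Since $\widehat M$ is aspherical, the remaining components still represent $[\Sigma]$ modulo $2$. Cutting them into pieces as before and counting only the main pieces, we find that $-\chi(\Sigma)-2\alpha+2s\ge2N\ell(d)$. By \eqref{eq: sigma},
$$\alpha\le N/3+N\varepsilon+s.$$
It is now enough to show that each sphere contains an extra piece, for then $s\le2N\varepsilon$.

Let $Z$ be a component of $\Sigma$ cut along the cores that gives rise to a sphere. The map $f|_Z$ lifts to $\widetilde M$, and each arc of $\widehat K\cap Z$ then lies on a line. Choose an arc $e$ on the highest line $\Lambda$ that occurs in this way. At an endpoint, $e$ lies in one of the chosen annuli. The lift of $g$ in that annulus also enters $Z$, and its line is at least as high as $\Lambda$. So this line is $\Lambda$. Therefore the two endpoints of $e$ lie in lifts of $g$ along $\Lambda$. These lifts are distinct, because a lifted crossing meets the cores at most once. Hence $e$ contains a whole lift of $g'$.

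The component of $\Sigma_0$ containing this lift of $g'$ lies in $Z$. If it were an annulus, it would contain an arc running in the opposite direction between the same two walls. That arc would lie on a line higher than $\Lambda$, which is impossible. So the component contains a negative piece. This piece is not main, because $f$ kills $\pi_1(Z)$.
\end{proof}

Fix $g$ as in Lemma \ref{lemma: active}, and traverse it from $V_0$ to $V_1$. Let $P_0,\dots,P_n$ be the pages it visits. At each position $p$, the $N$ lifts of $g$ lie over the $N$ different lifts of $P_p$. We may thus speak of the level of a lift of $g$ at $p$, and of its being odd or even at $p$.

\begin{lemma}\label{lemma: repetition}
Let $J$ be a set of more than $14N\varepsilon$ active lifts of $g$, all even at the position $p$. Then there are $g_1,g_2\in J$ and $D\ge1$, with $D\le p\le n-D$, such that for $0\le i\le D$ the position $p+i$ of $g_1$ and the position $p-D+i$ of $g_2$ lie in the same piece. In particular,
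\begin{equation}\label{eq: square}
P_{p+i}=P_{p-D+i}\qquad\text{for } 0\le i\le D.
\end{equation}
\end{lemma}

\begin{proof}
At the position $p$, the members of $J$ lie in distinct pieces, none of which is main. So more than $12N\varepsilon$ of them lie in annular pieces. These annuli have null-homotopic image by \eqref{eq: malnormal}. Extend each one to a maximal connected union of annular pieces in $\Sigma_0$, and call the result a \emph{tube}. A lift that meets a tube runs through it from end to end. Since our lifts are active, each of these tubes has an end on a main or extra piece. So there are at most $6N\varepsilon$ such tubes.

Consequently, two members of $J$ run through the same tube in the same direction, and reach the position $p$ in different pieces of it. Let $g_1$ be the one that does so first, and let $g_2$ do so $D$ pages later.
\end{proof}

\subsection{The cost of a barrier}

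\begin{proof}[End of the proof of Proposition \ref{prop: lower}]
Suppose that $d$ is small, that $(S,S')$ is a $\delta$-barrier, and that $\varepsilon<\delta/31$. Take $N$ so large that $(\delta-31\varepsilon)N>1$.

\bigskip

\noindent\underline{The crossing is a complete walk.} Suppose that $g$ visits a thin page, and let $p$ be the first position where it does. At most $N/50$ lifts are odd at $p$. By Lemma \ref{lemma: active}, more than $14N\varepsilon$ active lifts are even at $p$. Then \eqref{eq: square} gives $P_{p-D}=P_p$, against the choice of $p$. So every $P_i$ is wide. A line enters and leaves a binding through different walls, so consecutive pages are joined by passages. Thus $g$ defines a complete walk in $Y$.

\bigskip

\noindent\underline{Entering the barrier.} Let $q'$ be the first position at $S'$, and let $q$ be the last position at $S$ before $q'$. We claim that
\begin{equation}\label{eq: critical}
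\text{if $q\le p\le q'$ and \eqref{eq: square} holds, then $p-D>q$.}
\end{equation}
Otherwise $q\in[p-D,p]$, so $P_{q+D}=S$. This forces $q+D>q'$. Then $q'\in[p,p+D]$, so $P_{q'-D}=S'$, against the choice of $q'$.

Apply Lemma \ref{lemma: repetition} and \eqref{eq: critical} with $p=q$. We see that at most $14N\varepsilon$ active lifts are even at $q$. Exactly $2N/3$ lifts are odd at $q$, since $d_S=\frac13$. By Lemma \ref{lemma: active}, at most $17N\varepsilon$ of these odd lifts are idle.

\bigskip

\noindent\underline{Leaving the admissible range.} Measure heights from the position $q$, so that $t_q=0$. Let $p\in(q,q']$ be the first non-admissible position, and write $P=P_p$. Then $t_p$ is at distance at least $\delta$ from $[0,\lambda_P]$. Since $d$ is small, $|t_p|<\frac3{100}$. Set
$$I=\begin{cases}(\frac13-\delta,\frac13]&\text{if }t_p>0,\\ (0,\delta]&\text{if }t_p<0.\end{cases}$$
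A lift whose level at $q$ is $y\in I$ is odd at $q$. Its level at $p$ is $y+t_p$, which lies in $(d_P,\frac12)$ or in $(d_P-\frac12,0]$. So it is even at $p$. The number of such lifts that are active is at least
$$\delta N-1-17N\varepsilon>14N\varepsilon.$$

Lemma \ref{lemma: repetition} provides two of them, with levels $y_1,y_2\in I$ at $q$, and an integer $D$. By \eqref{eq: critical}, we have $q<p-D<p$. So the position $p-D$ is admissible, and its page is $P$. It follows that $\delta\le|t_p-t_{p-D}|<\frac1{10}$. On the other hand, the position $p$ of the first lift and the position $p-D$ of the second lie over the same lifted page, so
$$y_1+t_p\equiv y_2+t_{p-D}\pmod 1.$$
This contradicts $|y_1-y_2|<\delta$.
\end{proof}

\section{The function $\Theta$ takes an irrational value}\label{sec: irrational}

We now build a maze whose admissible walks follow the interval exchanges of Proposition \ref{prop: gaps}, one after the other.

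\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $B_1,\dots,B_m$ be as in Proposition \ref{prop: gaps}. Fix a small positive rational number $c_0$. Our parameter $x=(a,b,c_0)$ ranges over a plane, and we put $x_*=c_0v$. For $x$ near $x_*$, write $T_j=T_{B_jx}$. As in Remark \ref{rem: seven}, this map exchanges seven subintervals $I_{j,1},\dots,I_{j,7}$ of an interval $[0,L_j)$.

\bigskip

\noindent\underline{The graph $Y$.} The vertices of $Y$, with their intended slacks, are
$$S_0,\dots,S_m:\ 0,\qquad H_j:\ L_j,\qquad A_{j,i}:\ |I_{j,i}|,$$
where $1\le j\le m$ and $1\le i\le7$. The edges, with their intended shifts, are
\begin{align*}
S_{j-1}\to H_j&:\ \mu(B_jx), & H_j\to A_{j,i}&:\ -\inf I_{j,i},\\
H_j\to S_j&:\ 0, & A_{j,i}\to H_j&:\ \inf T_j(I_{j,i}).
\end{align*}
All these quantities are integral linear forms in $x$, and we use the same forms on the whole plane. Choose $c_0$ so that they, and also $a$ and $b$, have absolute value less than $\frac1{1000}$ at $x_*$.

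\bigskip

\noindent\underline{The maze.} Take a wide page for each vertex of $Y$. Attach $S_0$ to $V_0$ and $S_m$ to $V_1$. Put $\rho=\frac1{200}$. For an edge $P\to P'$ with intended shift $\tau$ and intended slacks $\lambda,\lambda'$, take a passage with four new thin pages. Writing each thin page as its intended weight, the lists of this passage are
$$(\rho+\tau,\ P,\ \rho+\lambda'-\lambda-\tau)\ \text{ on the left},\qquad(\rho,\ P',\ \rho)\ \text{ on the right}.$$

Let $\square=[a_-,a_+]\times[b_-,b_+]$ be a small rational rectangle, to be chosen below, with $x_*$ in its interior. Add four thin pages, called \emph{fences}, with intended weights
$$a-a_-,\qquad a_+-a,\qquad b-b_-,\qquad b_+-b.$$
Choose an integer $k\ge100$ such that $\rho,c_0,a_\pm,b_\pm$ are integer multiples of $\omega=\frac1{3k}$. Add three more thin pages $P_a,P_b,P_\omega$, with intended weights $a,b,\omega$.

We enforce the intended weights with further bindings. The first has one wall of $S_0$ on the left and $k$ walls of $P_\omega$ on the right. Next, let $P$ be a fence or a thin page of a passage, and write its intended weight as $n_aa+n_bb+n_\omega\omega$ with integer coefficients. Add a binding with one wall of $P$ on the left and, for each $e\in\{a,b,\omega\}$, with $|n_e|$ walls of $P_e$. These go on the right if $n_e>0$ and on the left if $n_e<0$. The right list is nonempty, since the intended weight is positive at $x_*$.

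Each page has one boundary circle for each of its walls. The fences have genus $\mathfrak g\ge1$, the page $P_a$ has genus one or two, and all other pages have genus one. This defines a maze $M$.

The further bindings determine all thin weights from those of $P_a$ and $P_b$. The passages then determine the wide weights, and the intended values satisfy every equation. So the weight systems of $M$ are exactly the intended ones $d(x)$, with $(a,b)\in\R^2$. In particular, $u$ is torsion and $H_2(M;\Q)\cong\Q^2$. Translating $(a,b)$ by an element of $\Z^2$ changes all weights by integers.

\bigskip

\noindent\underline{The remaining choices.} Write
$$\ell(d(x))=\ell_0(x)+(2\mathfrak g-1)\psi(x),\qquad \psi(x)=\langle a-a_-\rangle+\langle a_+-a\rangle+\langle b-b_-\rangle+\langle b_+-b\rangle,$$
where $\ell_0$ is the contribution of the pages that are not fences. Among those pages, only $P_\omega$ depends on $\square$ and $k$, and its weight is constant in $x$. Hence $\ell_0(x)-\ell_0(x_*)$ does not depend on $\square$, $k$ or $\mathfrak g$. Near $x_*$ it is a linear function of $x-x_*$ with integer coefficients. We first choose the genus of $P_a$ so that this linear function is nonzero.

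Next, put $\delta(x)=\max_j\gap(B_jx)$. By Proposition \ref{prop: gaps}, there is an open neighbourhood $U$ of $x_*$ such that
\begin{equation}\label{eq: domination}
\delta(x)>31\,|\ell_0(x)-\ell_0(x_*)|\qquad\text{for all }x\in U\setminus\{x_*\}.
\end{equation}
We take $U$ so small that, for $x\in U$, Remark \ref{rem: seven} applies to every $B_jx$ and $d(x)$ is small whenever $\square\subset U$. In particular $\delta(x)\le\max_jL_j<\frac1{100}$. We then fix $\square\subset U$ and $k$.

The function $\psi$ attains its minimum exactly on $\square+\Z^2$. By compactness, $\psi-\psi(x_*)$ has a positive lower bound outside $U+\Z^2$. We can therefore choose $\mathfrak g$ so large that
\begin{equation}\label{eq: outside}
\ell(d(x))\ge\ell(d(x_*))\qquad\text{for all }x\notin U+\Z^2.
\end{equation}
The manifold $M$ is now fixed. We will show that
\begin{equation}\label{eq: value}
\Theta(u)=\ell(d(x_*))+\tfrac13.
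\end{equation}

\bigskip

\noindent\underline{The lower bound.} Let $F$ be a rational Seifert surface with $N$ sheets for a knot in the class $u$. The class of $F/N$ is represented by $d(x)$ for some rational $x$. If $x\notin U+\Z^2$, then Proposition \ref{prop: lower} and \eqref{eq: outside} give $\chi_-(F)/N\ge\ell(d(x_*))+\frac13$.

Otherwise we may assume that $x\in U$. Being rational, $x$ is different from $x_*$. Choose $j$ such that $\gap(B_jx)=\delta(x)>0$. We claim that $(S_{j-1},S_j)$ is a $\delta(x)$-barrier. Condition (i) is clear from the shape of $Y$.

For condition (ii), let $O$ be the orbit of $\mu(B_jx)$ under $T_j^{\pm1}$. A walk as in (ii) first arrives at $H_j$ with height $\mu(B_jx)\in O$. Suppose that it is at $H_j$ with height $t\in O$. A step to $A_{j,i}$ is admissible exactly when $t$ lies in the closure of $I_{j,i}$ or of $T_j(I_{j,i})$, according to the edge used. In that case the next step returns to $H_j$ with height $t$, $T_jt$ or $T_j^{-1}t$, which is again in $O$. Otherwise, the new height misses the admissible range by at least $\delta(x)$, by Remark \ref{rem: seven}. Finally, a step to $S_j$ arrives with height $t\ge\delta(x)$, while $S_j$ has slack zero. This proves the claim.

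By Proposition \ref{prop: lower}, inequality \eqref{eq: domination} and $\psi(x)\ge\psi(x_*)$, we conclude that
$$\frac{\chi_-(F)}N\ge\ell(d(x))+\frac13+\frac{\delta(x)}{31}>\ell(d(x_*))+\frac13.$$

\bigskip

\noindent\underline{The upper bound.} Fix a small $\eta>0$ and work at $x=x_*$. Each $T_j$ is then a rescaling of $T_v$. By Theorem \ref{thm: minimal}, the forward orbit of $\mu(B_jx_*)$ enters $(0,\eta/m)$, and its points are distinct. The orbit segment up to that time defines a walk from $S_{j-1}$ to $S_j$, which goes once around $H_j\to A_{j,i}\to H_j$ each time $T_j$ is applied to a point of $I_{j,i}$. Concatenate these $m$ walks. The resulting complete walk satisfies $0\le t_i\le\lambda_{P_i}+\eta$ at every position.

We check that it is realisable. Take the rectangle $[0,L_j]\times[0,1]$. For each $i$, attach a band that joins $I_{j,i}\times\{1\}$ to $T_j(I_{j,i})\times\{0\}$ by translation. The orbit segment is a simple vertical arc in this oriented surface, with both endpoints at mid-height in the rectangle. Only the order of finitely many points matters here, so we may treat the attaching intervals as disjoint closed arcs.

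A disc with finitely many disjoint boundary arcs embeds, preserving orientation, in any connected oriented surface so that these arcs lie on prescribed distinct boundary circles. In this way we embed the $i$-th band in $A_{j,i}$. We also embed the rectangle in $H_j$, after capping off the two boundary circles that lead to $S_{j-1}$ and $S_j$. We then reopen those two holes at the endpoints of the arc. The embeddings match across the passages after an isotopy. Joining the $m$ arcs across the pages $S_0,\dots,S_m$ gives the required simple arc.

For rational $x$ close enough to $x_*$, all weights of $d(x)$ lie in $(0,\frac12)$, and the same walk satisfies $-2\eta\le t_i\le\lambda_{P_i}+2\eta$. Lemma \ref{lemma: band} gives $\Theta(u)\le\ell(d(x))+\frac13+8\eta$. Letting $x\to x_*$ and then $\eta\to0$, we obtain \eqref{eq: value}.

\bigskip

\noindent\underline{Conclusion.} Near $x_*$, the function $\psi$ is a rational constant, and $\ell_0$ is a nonconstant affine function of $(a,b)$ with rational coefficients. Therefore
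$$\Theta(u)=r_0+r_1\beta+r_2\beta^2$$
with $r_0,r_1,r_2\in\Q$ and $(r_1,r_2)\ne(0,0)$. Since $\beta$ has degree three over $\Q$, this number is irrational.
\end{proof}

\end{document}
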